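\documentclass{amsproc}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{non-example}[theorem]{Non-Example}
\newtheorem{question}[theorem]{Question}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ca}[1]{\mathcal{#1}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\Alg}{\textnormal{Alg}}
\newcommand{\Map}{\textnormal{Map}}
\newcommand{\Fun}{\textnormal{Fun}}
\newcommand{\Free}{\textnormal{Free}}
\newcommand{\Ass}{\textnormal{Ass}}
\newcommand{\Op}{\textnormal{Op}_{\infty}}
\newcommand{\iso}{\cong}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[The Boardman--Vogt Tensor Product]{The Comparison Theorem for the Boardman--Vogt Tensor Product}
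\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Boardman--Vogt tensor product. Our main result is that the tensor product of finitely many cofibrant simplicial operads represents the tensor product of the associated $\infty$-operads, provided that at most one factor has nullary operations. It also does so for operads that are cofibrant among unital operads. For one-coloured operads we determine the homotopy type in the remaining case as well: it is the unitalisation of the tensor product of $\infty$-operads. The additivity of cofibrant $E_m$-operads, for any number of factors, is a special case.
\end{abstract}
\tableofcontents

\section{Strict and coherent interchange}\label{sec:interchange}

This paper studies the tensor product of operads. Boardman and Vogt \cite{BV} defined $P \otimes Q$ so that its algebras carry a $P$-action and a $Q$-action, each by homomorphisms for the other. Double loop spaces show both the use of this construction and its defect. The tensor square of the little intervals operad is weakly equivalent to the little squares operad \cite{Dunn}. The little intervals operad is weakly equivalent to the operad $\Ass$ for monoids, and yet $\Ass \otimes \Ass$ is the operad for commutative monoids, by the Eckmann--Hilton argument.

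There have been two responses. One is to tensor only cofibrant operads, and Fiedorowicz and Vogt \cite{FV} proved that the tensor product of a cofibrant $E_l$-operad and a cofibrant $E_m$-operad is an $E_{l+m}$-operad. The other is to ask for interchange only up to coherent homotopy. This gives Lurie's tensor product of $\infty$-operads \cite{HA}, which we write as $\boxtimes$, and which has the desired universal property by construction. Model category theory does not connect the two, because $\otimes$ is not a left Quillen bifunctor. For instance the monoid $\mathbb{N}$ is cofibrant as an operad, and $\mathbb{N} \otimes \mathbb{N} = \mathbb{N}^2$ is not.

Let us recall the definitions. An \emph{operad} is a coloured symmetric operad in sets, and a \emph{simplicial operad} is a simplicial object in operads with a constant set of colours. Nullary operations are called \emph{constants}. An operad is \emph{open} when it has no constants, \emph{unital} when it has exactly one of each colour, and \emph{$\Sigma$-free} when each $\Sigma_k$ acts freely on the set of $k$-ary operations. The colours of $P \otimes Q$ are the pairs $(c,d)$ of colours. Its operations are generated by symbols $p \otimes d$ and $c \otimes q$, subject to the functoriality of $- \otimes d$ and $c \otimes -$, and to the interchange law
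\[ (p \otimes d)(c_1 \otimes q,\dots,c_k \otimes q) = (c \otimes q)(p \otimes d_1,\dots,p \otimes d_l). \]
Here $p:(c_1,\dots,c_k) \to c$ and $q:(d_1,\dots,d_l) \to d$, and the $kl$ inputs of the two sides are matched by transposition. For simplicial operads all of these notions apply degreewise.

A \emph{signature} $A$ consists of a set of colours and a set of generators $a:(c_1,\dots,c_k) \to c$. It generates a \emph{free} operad $F(A)$, and is called open when $F(A)$ is. The free operad on one colour and one constant is denoted $E_0$. A cofibrant simplicial operad, in the sense of \cite{CM} or of \cite{BM}, is a retract of one that is free in each degree. This is because a generating cofibration adjoins, in each degree, either a colour or a set of free generators. We use no other property of cofibrancy. For $A$ open, $F(A) \otimes E_0$ is the free unital operad on $A$. We call a simplicial operad \emph{unitally cofibrant} when it is a retract of one that has this form in each degree. For the same reason as before, the cofibrant objects among the reduced operads of \cite{BM} are unitally cofibrant.

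A simplicial operad $P$ determines an $\infty$-operad $NP$. Strict interchange is a special case of coherent interchange, and so there is a natural map
\[ \kappa : NP_1 \boxtimes \dots \boxtimes NP_n \longrightarrow N(P_1 \otimes \dots \otimes P_n), \]
whose construction is recalled in section(\ref{ssec:recollections}). The two responses above agree if the following has a positive answer.
\begin{question}\label{q:comparison}
Is $\kappa$ an equivalence when the $P_i$ are cofibrant?
\end{question}
Our main result, theorem(\ref{thm:comparison}), says that it is when at most one factor has constants, and also for unitally cofibrant operads. When two factors have constants the answer can be negative. If they have constants of every colour, then corollary(\ref{cor:constants}) identifies $\kappa$ as the universal map to a unital $\infty$-operad. Thus for one-coloured operads the question is settled in all cases. With several colours, the one case we do not treat is that in which at least two factors have constants but fewer than two have them of every colour.

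To our knowledge, earlier results concern special operads. For little cubes and related operads there are \cite{Dunn,Brinkmeier,BFV,BaM}, and for cofibrant $E_m$-operads there is \cite{FV}. These compute the target of $\kappa$, while Lurie's additivity theorem computes its source by a separate argument. The product $\boxtimes$ was compared with the dendroidal tensor product, which is built from the operads generated by trees, by Heuts, Hinich and Moerdijk \cite{HHM} and by Hinich and Moerdijk \cite{HM}; see also \cite{BS}. The closest precursor of our combinatorial step is due to Bremner and Dotsenko \cite{BD}. They find minimal resolutions for tensor products of free one-coloured operads whose generators have arity at least two. Theorem(\ref{thm:aspherical}) is a homotopical counterpart which allows colours, unary generators, and constants in one factor.

The lifting theorem of \cite{BCW} obtains a tensor product without working from a presentation of it. One part of the structure is taken as given, and the rest is regarded as a monad on the algebras for that part. This monad is built as the colimit of a sequence, and one checks that every step of the sequence stays within a suitable class. Finally the tensor product is recovered from the monad by structure-semantics. Our argument has a similar shape, with one such sequence for each tensor factor. The theorem of \cite{BCW} does not itself apply, since products of algebras do not distribute over coproducts. Our main task is to find a suitable class of algebras.

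That class is constructed in section(\ref{sec:aspherical}), which deals with free operads. In section(\ref{sec:comparison}) we pass to cofibrant operads. Section(\ref{sec:examples}) gives applications, and section(\ref{sec:non-examples}) shows the need for the hypotheses. The facts about $\infty$-operads that we use are collected in appendix(\ref{sec:appendix}).

\section{The asphericity theorem}\label{sec:aspherical}

Write $\Sp$ for the $\infty$-category of spaces, and call an algebra in $\Sp$ \emph{discrete} when its underlying spaces are equivalent to sets. Let $P_1,\dots,P_n$ be operads with sets of colours $C_1,\dots,C_n$. We say that this sequence is \emph{aspherical} when the free $NP_1 \boxtimes \dots \boxtimes NP_n$-algebra in $\Sp$ on every $C_1 \times \dots \times C_n$-indexed family of sets is discrete. The condition does not depend on the order of the sequence. By lemma(\ref{lem:recognition}) it implies that $\kappa$ is an equivalence.

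Our plan for verifying it is to adjoin one factor at a time. Let $A$ be a signature with colours $C$, and write $\Alg_A(\ca D)$ for the $\infty$-category of $NF(A)$-algebras in an $\infty$-category $\ca D$ with finite products. For a family $Y \in \ca D^C$ and a generator $a:(c_1,\dots,c_k) \to c$ put
\[ Y_a = Y_{c_1} \times \dots \times Y_{c_k}. \]
By lemma(\ref{lem:free-operad}), an object of $\Alg_A(\ca D)$ is a family $X$ with a map $a:X_a \to X_c$ for each generator. In the cases that concern us, the free algebra on $V \in \ca D^C$ is the colimit of the sequence which starts at the initial family and continues by
\begin{equation}\label{eq:chain}
X^{(m+1)}_c = V_c \sqcup \coprod_{a \to c} X^{(m)}_a,
\end{equation}
where $a$ runs over the generators with output $c$. Thus only coproducts and finite products occur.
\begin{lemma}\label{lem:criterion}
Let $\ca C$ be the $\infty$-category of $NP_1 \boxtimes \dots \boxtimes NP_n$-algebras in $\Sp$. Suppose that some class $\ca K$ of discrete objects of $\ca C$ contains the free algebras on families of sets, and is closed under coproducts and finite products in $\ca C$. Then $(P_1,\dots,P_n,F(B))$ is aspherical for every signature $B$.
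\end{lemma}
\begin{proof}
The free algebra on a family of sets is obtained by first forming free objects $V_c$ of $\ca C$, and then the free object of $\Alg_B(\ca C)$ on these. Every $X^{(m)}_c$ in (\ref{eq:chain}) lies in $\ca K$. Sequential colimits in $\ca C$ are formed on underlying spaces, and so the colimit is discrete.
\end{proof}
Products of discrete algebras are discrete, but coproducts need not be. We therefore look for a more structured class, whose structure can be lifted from $\ca C$ to $\Alg_A(\ca C)$.

Fix open signatures $A_1,\dots,A_r$, where $r \geq 0$, and put
\[ \ca C = \Alg_{A_r} \cdots \Alg_{A_1}(\Sp). \]
A discrete object of $\ca C$ is a family of sets with $r$ interchanging actions. An operation given by a single generator of a single $A_i$ is called \emph{basic}. Inclusions and intersections are meant colour by colour. Since the signatures are open, the empty family is the initial object of $\ca C$.
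\begin{definition}\label{def:closed}
A subalgebra $S$ of a discrete $X \in \ca C$ is \emph{closed} if, whenever a value of a basic operation lies in $S$, all the arguments lie in $S$. A \emph{closed embedding} is an injective homomorphism with closed image.
\end{definition}
\noindent Closed embeddings are stable under composition and finite products. Closed subalgebras are stable under intersections and increasing unions. If the basic operations of $X$ are injective, then the diagonal $X \to X^k$ is a closed embedding for $k \geq 1$, since a value determines the same arguments in each coordinate.
\begin{definition}\label{def:atoms}
A \emph{system of atoms} for $\ca C$ is a class of non-empty discrete objects, called atoms, such that the class $\ca K$ of their coproducts in $\ca C$ has the following properties.
\begin{itemize}
\item[(A1)] Every member of $\ca K$ is discrete, and its basic operations are injective.
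\item[(A2)] $\ca K$ contains the free algebras on families of sets, and is closed under finite products, including the empty product.
\item[(A3)] Let $X = \coprod_{i \in I} M_i$ be a coproduct of atoms, and put $X_J = \coprod_{i \in J} M_i$ for $J \subseteq I$. Then the maps $X_J \to X$ are injective, and $J \mapsto X_J$ is an isomorphism from the poset of subsets of $I$ to the poset of closed subalgebras of $X$.
\end{itemize}
\end{definition}
\noindent For $r=0$ the one-point set forms a system of atoms. In general (A3) lets us calculate with closed subalgebras of $X \in \ca K$ as with subsets of a set, and we use the following consequences freely. The atoms of $X$ are its minimal non-empty closed subalgebras. A closed subalgebra $S$ lies in $\ca K$, and has a closed complement $X-S$ with $X = S \sqcup (X-S)$. The coproduct of a family of pairwise disjoint closed subalgebras embeds in $X$ as a closed subalgebra. A coproduct of closed embeddings between members of $\ca K$ is a closed embedding. Finally, the colimit of a sequence of closed embeddings between members of $\ca K$ lies in $\ca K$, being the coproduct of the first term and the successive complements.

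Now fix a system of atoms for $\ca C$, and a further open signature $A$ with colours $C$. Free $A$-algebras alone will not give a system of atoms for $\Alg_A(\ca C)$, since we also need the terminal algebra. So we allow generators $x$ that are required to satisfy $a(x,\dots,x)=x$ for all $a$.

Precisely, for $K \in \ca K$ and $U \in \ca K^C$, let $X(K,U)$ be the free $A$-algebra \emph{in the undercategory} $K/\ca C$ on the family $(K \sqcup U_c)_{c \in C}$. We also regard it as an object of $\Alg_A(\ca C)$. Products and sequential colimits in $K/\ca C$ are formed in $\ca C$, with $K$ mapping to a product diagonally. So lemma(\ref{lem:free-operad}) applies, and $X=X(K,U)$ is the colimit of the sequence given by $X^{(0)}_c = K$ and $X^{(m+1)} = GX^{(m)}$, where
\[ (GY)_c = U_c \sqcup {\coprod_{a \to c}}^{\!K} \, Y_a. \]
The superscript denotes the coproduct in $K/\ca C$, which is $K$ when there are no summands. Moreover the structure map $GX \to X$ is invertible.
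\begin{lemma}\label{lem:coproducts}
In $\Alg_A(\ca C)$ one has $\coprod_j X(K_j,U_j) \simeq X(\coprod_j K_j,\coprod_j U_j)$.
\end{lemma}
\begin{proof}
The projection $K/\ca C \to \ca C$ is a product preserving left fibration, and so induces a left fibration on $A$-algebras. Its fibre $\Lambda(K,Z)$ over $Z \in \Alg_A(\ca C)$ is the space of families of maps $f_c:K \to Z_c$, equipped with a homotopy $a \circ (f_{c_1},\dots,f_{c_k}) \simeq f_c$ for each generator. Consider the map
\[ \Map(X(K,U),Z) \longrightarrow \Lambda(K,Z) \times \prod_c \Map(U_c,Z_c). \]
It is an equivalence on fibres over each point of $\Lambda(K,Z)$, by the freeness of $X(K,U)$, and hence is an equivalence. Its target is functorial in $(K,U)$ and takes coproducts to products.
\end{proof}
Call $Y \in (K/\ca C)^C$ \emph{admissible} when each $Y_c$ is in $\ca K$ and each $K \to Y_c$ is a closed embedding. Then $Y_a$ is in $\ca K$ by (A2). The map $K \to Y_a$ is a closed embedding, because it is the composite of a diagonal and a non-empty product of closed embeddings. Thus $Y_a = K \sqcup (Y_a-K)$, and therefore
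\begin{equation}\label{eq:G}
(GY)_c = U_c \sqcup K \sqcup \coprod_{a \to c} (Y_a - K).
\end{equation}
In particular $GY$ is admissible, each $Y_a \to (GY)_c$ is a closed embedding, and the images for distinct generators meet in $K$.
\begin{lemma}\label{lem:step}
Let $K' \subseteq K$ and $U'_c \subseteq U_c$ be closed subalgebras, and let $G'$ be the functor associated to $(K',U')$. Let $Y$ be admissible, and let $Y'_c \subseteq Y_c$ be closed subalgebras with $Y'_c \cap K = K'$ for all $c$. Then each $(G'Y')_c \to (GY)_c$ is a closed embedding. Its image meets $U_c$, $K$ and $Y_a$ in $U'_c$, $K'$ and $Y'_a$ respectively.
\end{lemma}
\begin{proof}
The subalgebra $Y'_a$ is closed in $Y_a$ and meets the diagonal copy of $K$ in $K'$. Hence $Y'_a-K'$ is a closed subalgebra of $Y_a-K$. So with respect to the decompositions (\ref{eq:G}) our map is a coproduct of closed embeddings, and the assertions follow from (A3).
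\end{proof}
Next we characterise the algebras $X(K,U)$ in a way that is visibly stable under products. The model for this is the classical description of term algebras as the well-founded algebras whose operations are injective with disjoint images.
\begin{definition}\label{def:split}
An $A$-algebra $Z$ in $K/\ca C$ is \emph{split} when it is admissible and satisfies the following.
\begin{itemize}
\item[(S1)] Each $a:Z_a \to Z_c$ is a closed embedding, and the images of distinct generators with output $c$ meet in $K$.
\item[(S2)] Each $Z_c$ is the union of closed subalgebras $K = Z^{(0)}_c \subseteq Z^{(1)}_c \subseteq \cdots$, such that $a^{-1}(Z^{(m+1)}_c) \subseteq Z^{(m)}_a$ for all $m$ and all generators $a$ with output $c$.
\end{itemize}
\end{definition}
\begin{lemma}\label{lem:split}
Let $K \in \ca K$. Up to isomorphism, the split algebras in $K/\ca C$ are exactly the $X(K,U)$ with $U \in \ca K^C$.
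\end{lemma}
\begin{proof}
Let $X=X(K,U)$. Every $X^{(m)}$ is admissible by (\ref{eq:G}), and in particular $X^{(0)} \to X^{(1)}$ is a closed embedding. By lemma(\ref{lem:step}) with $(K',U')=(K,U)$, so is every $X^{(m)} \to X^{(m+1)}$. Thus $X$ is admissible, and the $X^{(m)}_c$ are closed in $X_c$. Since $X \iso GX$, condition (S1) follows from (\ref{eq:G}). Condition (S2) is lemma(\ref{lem:step}) applied to $X^{(m)} \subseteq X$.

Conversely let $Z$ be split. By (S1), $K$ and the complements $a(Z_a)-K$ are pairwise disjoint closed subalgebras of $Z_c$. Let $U_c$ be the complement of their coproduct. For this $U$, the structure map $GZ \to Z$ is an isomorphism by (\ref{eq:G}). The induced homomorphism $\phi:X(K,U) \to Z$ is the colimit of the maps given by the inclusion $X^{(0)} \to Z$ and by
\[ X^{(m+1)} = GX^{(m)} \longrightarrow GZ \iso Z. \]
These are closed embeddings by lemma(\ref{lem:step}) and induction. So each $\phi_c$ is a closed embedding.

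We show by induction that the image of $\phi$ contains $Z^{(m)}$, the case $m=0$ being clear. An atom of $Z^{(m+1)}_c$ lies in $U_c$, in $K$, or in some $a(Z_a)$. In the last case it lies in $a(Z^{(m)}_a)$ by (S2). In every case it lies in the image of $\phi$, which completes the induction.
\end{proof}
Call a signature \emph{linked} when its set of colours is non-empty and any two colours are joined by a zigzag of unary generators. For an atom $M$ and a colour $c$, write $M[c] \in \ca K^C$ for the family which is $M$ at $c$ and empty elsewhere. We can now lift systems of atoms.
\begin{proposition}\label{prop:lift-atoms}
If $A$ is open and linked, then the algebras $X(M,\emptyset)$ and $X(\emptyset,M[c])$, for $M$ an atom of $\ca C$ and $c \in C$, form a system of atoms for $\Alg_A(\ca C)$.
\end{proposition}
\begin{proof}
These algebras are non-empty. By lemma(\ref{lem:coproducts}) their coproducts are exactly the $X(K,U)$ with $K \in \ca K$ and $U \in \ca K^C$, and by lemma(\ref{lem:split}) these are the split algebras.

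(A1): The components of a split algebra lie in $\ca K$. So they are discrete, and the basic operations coming from $\ca C$ are injective. Those coming from $A$ are injective by (S1).

(A2): A free algebra on a family of sets is $X(\emptyset,U)$ with each $U_c$ free. The terminal algebra is split, with $K$ terminal. If $Z$ and $W$ are split under $K$ and $L$, then $Z \times W$ is split under $K \times L$, with filtration $Z^{(m)} \times W^{(m)}$.

(A3): Let $X=X(K,U)$. By (A3) for $\ca C$ and lemma(\ref{lem:coproducts}), the subcoproducts of $X$ are the $X'=X(K',U')$ for closed subalgebras $K' \subseteq K$ and $U'_c \subseteq U_c$. A closed subalgebra of $X$ in $\Alg_A(\ca C)$ is a family of closed subalgebras $S_c \subseteq X_c$ in $\ca C$ such that
\begin{equation}\label{eq:closed}
a^{-1}(S_c) = S_a \qquad \textnormal{for every generator $a$ with output $c$.}
\end{equation}

By lemma(\ref{lem:step}) and induction, each stage of the sequence for $X'_c$ embeds in the corresponding stage for $X_c$ as a closed subalgebra which meets $K$ in $K'$. So the same holds for $X'_c \to X_c$. Apply lemma(\ref{lem:step}) once more, to $X' \subseteq X$, using $X' \iso G'X'$ and $X \iso GX$. This shows that $X'$ satisfies (\ref{eq:closed}) and that $X'_c \cap U_c = U'_c$. Thus $X'$ is a closed subalgebra of $X$, from which $(K',U')$ is recovered by intersection.

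It remains to see that every closed subalgebra $S$ arises in this way. A unary generator $c \to c'$ restricts to the identity of $K$, and so $S_c \cap K = S_{c'} \cap K$ by (\ref{eq:closed}). Since $A$ is linked, $K' = S_c \cap K$ is independent of $c$. Put $U'_c = S_c \cap U_c$ and $X'=X(K',U')$. By induction every stage of $X'$ lies in $S$, and so $X' \subseteq S$.

For the reverse inclusion we show that $S \cap X^{(m)} \subseteq X'$, which is clear for $m=0$. By (\ref{eq:G}), an atom of $S_c \cap X^{(m+1)}_c$ lies in $U'_c$, in $K'$, or in some $S_c \cap a(X^{(m)}_a)$. By (\ref{eq:closed}) the last of these equals $a((S \cap X^{(m)})_a)$, which lies in $X'_c$ by the inductive hypothesis.
\end{proof}
\begin{theorem}\label{thm:aspherical}
\emph{({\bf Asphericity theorem})} A finite sequence of free operads, of which at most one has constants, is aspherical.
\end{theorem}
\begin{proof}
We may take the sequence to be $(F(A_1),\dots,F(A_r),F(B))$ with the $A_i$ open. Suppose first that the $A_i$ are linked. Starting from $\Sp$ and applying proposition(\ref{prop:lift-atoms}) $r$ times, we obtain a system of atoms for $\Alg_{A_r} \cdots \Alg_{A_1}(\Sp)$. The result follows by lemma(\ref{lem:criterion}).

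In general, enlarge $A_i$ to a linked open signature by adjoining a new colour $\omega$, and a unary generator $c \to \omega$ for each old colour $c$. Reorder the sequence so that this factor is the last to be adjoined. At the old colours the formula (\ref{eq:chain}) is unaffected by the enlargement. Hence a free algebra for the original sequence is the restriction of a free algebra for the enlarged one. Enlarging each $A_i$ in turn reduces us to the linked case.
\end{proof}

\section{The comparison theorem}\label{sec:comparison}

\subsection{From free operads to cofibrant operads}
We first extend theorem(\ref{thm:aspherical}) to free unital operads.
\begin{lemma}\label{lem:unital}
A finite sequence of operads is aspherical if each term is free or free unital, and at least one term is free unital.
\end{lemma}
\begin{proof}
For $A$ open, theorem(\ref{thm:aspherical}) and lemma(\ref{lem:recognition}) give
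\[ N(F(A) \otimes E_0) \simeq NF(A) \boxtimes NE_0. \]
Also $NE_0 \boxtimes NE_0 \simeq NE_0$ by (R3) of section(\ref{ssec:recollections}). These equivalences respect the indexing of the colours. So it suffices to treat a sequence $(E_0,F(B_1),\dots,F(B_n))$, whose algebras form the $\infty$-category $\Alg_{B_n} \cdots \Alg_{B_1}(\Sp_*)$, where $\Sp_*$ denotes pointed spaces.

Let $B^+$ be the result of deleting the nullary generators of a signature $B$. If the terminal object of $\ca D$ is initial, then $\Alg_B(\ca D) \to \Alg_{B^+}(\ca D)$ is an equivalence, because a nullary generator can be interpreted in an essentially unique way. For the $\ca D$ that occur here the terminal algebra is again initial, because (\ref{eq:chain}) for the initial family $V$ is constant at the zero object. Thus we may replace each $B_i$ by $B_i^+$, and apply theorem(\ref{thm:aspherical}).
\end{proof}
The passage to simplicial operads is a degreewise argument of the kind used by Dwyer and Kan \cite{DK}.
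\begin{theorem}\label{thm:comparison}
\emph{({\bf Comparison theorem})} Let $P_1,\dots,P_n$ be simplicial operads satisfying one of the following conditions.
\begin{enumerate}
\item Each $P_i$ is cofibrant, and at most one has constants.
\item Each $P_i$ is cofibrant or unitally cofibrant, and at least one is unitally cofibrant.
\end{enumerate}
Then
\[ \kappa : NP_1 \boxtimes \dots \boxtimes NP_n \longrightarrow N(P_1 \otimes \dots \otimes P_n) \]
is an equivalence of $\infty$-operads. Moreover $P_1 \otimes \dots \otimes P_n$ is $\Sigma$-free.
\end{theorem}
\begin{proof}
Both conclusions pass to retracts, and a simplicial operad that maps to an open one is open. So we may suppose that the cofibrant factors are degreewise free, and that the unitally cofibrant ones are degreewise free unital. In each degree $k$ the sequence $(P_{1,k},\dots,P_{n,k})$ is then aspherical, by theorem(\ref{thm:aspherical}) in case (1) and by lemma(\ref{lem:unital}) in case (2). By lemma(\ref{lem:recognition}) its tensor product is $\Sigma$-free, and its comparison map is an equivalence. The map $\kappa$ is the colimit of these comparison maps over $\Delta^{\textnormal{op}}$, as explained in section(\ref{ssec:recollections}).
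\end{proof}

\subsection{Constants in two factors}
An $\infty$-operad is \emph{unital} when its spaces of constants are contractible. By (R3), the map $\ca R \to \ca R \boxtimes NE_0$ is the universal map from $\ca R$ to a unital $\infty$-operad.
\begin{corollary}\label{cor:constants}
Let $P_1,\dots,P_n$ be cofibrant, and suppose that at least two of them have a constant of every colour. Put $\ca R = NP_1 \boxtimes \dots \boxtimes NP_n$. Then there is an equivalence
\[ N(P_1 \otimes \dots \otimes P_n) \simeq \ca R \boxtimes NE_0 \]
under $\ca R$. Thus $\kappa$ is an equivalence if and only if $\ca R$ is unital, and this holds if some $NP_i$ is unital.
\end{corollary}
\begin{proof}
Let $P$ and $Q$ be operads with constants of every colour. For constants $p$ of colour $c$ and $q$ of colour $d$, the interchange law reads $p \otimes d = c \otimes q$. So all of these have a common value $e_{c,d}$. The family $(e_{c,d})$ is stable under the operations of $P$ and of $Q$, and hence exhausts the constants of $P \otimes Q$. Thus $P \otimes Q$ is unital. For a unital operad $R$ the map $R \to R \otimes E_0$ is an isomorphism, since the new constants are identified with the old ones and the other new relations already hold in $R$.

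Applying this degreewise, we find that
\[ P_1 \otimes \dots \otimes P_n \longrightarrow P_1 \otimes \dots \otimes P_n \otimes E_0 \]
is an isomorphism. Now $E_0$ is unitally cofibrant, and so theorem(\ref{thm:comparison}) applies to $(P_1,\dots,P_n,E_0)$. The equivalence follows, and it lies under $\ca R$ by the naturality of $\kappa$ for the map from the unit operad to $E_0$. If $NP_i$ is unital then $NP_i \simeq NP_i \boxtimes NE_0$, and so $\ca R$ is unital.
\end{proof}

\section{Little cubes and monoids}\label{sec:examples}

Every computation of $\boxtimes$ now yields a computation of the strict tensor product, and conversely.
\begin{example}\label{ex:additivity}
Let each $P_i$ be a one-coloured simplicial operad which is cofibrant or unitally cofibrant, and weakly equivalent to the little $m_i$-cubes operad. Then $\kappa$ is an equivalence, by theorem(\ref{thm:comparison}) or corollary(\ref{cor:constants}). Lurie's additivity theorem \cite[5.1.2.2]{HA} says that the source of $\kappa$ is the $\infty$-operad of little $(m_1+\dots+m_n)$-cubes. Therefore $P_1 \otimes \dots \otimes P_n$ is an $E_{m_1+\dots+m_n}$-operad. For $n=2$ this is the simplicial form of the theorem of \cite{FV}.
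\end{example}
\begin{example}\label{ex:connectivity}
Let $P$ and $Q$ be cofibrant and one-coloured, with contractible spaces of nullary and of unary operations. Suppose that all the spaces $P(k)$ are $d$-connected and all the spaces $Q(k)$ are $e$-connected. Schlank and Yanovski \cite{SY} prove that the spaces of operations of $NP \boxtimes NQ$ are $(d+e+2)$-connected. By corollary(\ref{cor:constants}) the same is true of the simplicial sets $(P \otimes Q)(k)$.
\end{example}
\begin{example}\label{ex:associativity}
The derived tensor product of open operads is associative. Indeed let $P_1,P_2,P_3$ be cofibrant and open, and let $W \to P_1 \otimes P_2$ be a cofibrant replacement. The comparison map for $(P_1,P_2,P_3)$ is obtained by composing those for $(P_1,P_2)$ and $(P_1 \otimes P_2,P_3)$. So the last of these is an equivalence by theorem(\ref{thm:comparison}), and so is the comparison map for $(W,P_3)$. Hence $W \otimes P_3 \to P_1 \otimes P_2 \otimes P_3$ is a weak equivalence.
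\end{example}
Lemma(\ref{lem:criterion}) also applies to some operads that are not cofibrant. Brun, Fiedorowicz and Vogt \cite{BFV} showed that tensoring the little $m$-cubes operad with $\Ass$ gives an $E_{m+1}$-operad. For cofibrant operads there is a general statement of this kind.
\begin{proposition}\label{prop:monoids}
For every cofibrant simplicial operad $P$, the comparison map $N\Ass \boxtimes NP \to N(\Ass \otimes P)$ is an equivalence.
\end{proposition}
\begin{proof}
Simplicial monoids present the $\infty$-category of $N\Ass$-algebras in $\Sp$ \cite[\S4.1.8]{HA}, and free products of simplicial monoids preserve weak equivalences \cite[\S2]{DK}. Hence a coproduct of discrete monoids in this $\infty$-category is discrete. Free algebras on sets are discrete because $\Ass$ is $\Sigma$-free. So lemma(\ref{lem:criterion}) applies with $\ca K$ the class of all discrete monoids, and $(\Ass,F(B))$ is aspherical for every $B$. Now argue as in theorem(\ref{thm:comparison}).
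\end{proof}
\begin{remark}\label{rem:topological}
For one colour these results pass, by a standard argument, to the cofibrant topological operads of \cite{BM}. Geometric realisation preserves finite products, free operads and colimits of operads, and so preserves $\otimes$. A cofibrant topological operad is homotopy equivalent to the realisation of a cofibrant simplicial one, where homotopies are defined using the path operads $P^{[0,1]}$. Finally $\otimes$ preserves homotopy equivalences, because the evident maps from $P^{[0,1]}$ and from $Q$ to $(P \otimes Q)^{[0,1]}$ interchange.
\end{remark}

\section{The need for the hypotheses}\label{sec:non-examples}

The first example shows that the unitalisation in corollary(\ref{cor:constants}) cannot be omitted.
\begin{non-example}\label{nex:constants}
Let $P=Q$ be the free operad on one colour and two constants. Then $P \otimes Q = E_0$. On the other hand the $NQ$-algebras in $\Sp$ are the spaces under $S^0$. By (\ref{eq:chain}), the initial $NP$-algebra among these is the coproduct of two copies of the terminal object, namely $* \sqcup_{S^0} * \simeq S^1$. Thus the space of constants of $NP \boxtimes NQ$ is a circle.
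\end{non-example}
In view of proposition(\ref{prop:monoids}), one might hope that it is enough for one factor to be cofibrant and the other $\Sigma$-free. This fails even for open operads.
\begin{non-example}\label{nex:flat}
Let $D$ be the six-element poset in which $p$ and $q$ lie below both $r$ and $s$, and $r$ and $s$ lie below both $t$ and $u$. Let $Q$ have colours $D \sqcup \{v,w\}$. Its non-identity operations are the arrows of $D$, and for each $d \in D$ one operation $(d,v) \to w$ together with its transpose. This operad is open and $\Sigma$-free. By the formula for operadic left Kan extensions \cite[\S3.1.3]{HA}, the $NQ$-algebra freely generated by a functor $Y:D \to \Sp$ and a space $Y_v$ takes the value $(\colim Y) \times Y_v$ at $w$.

Let $P$ be free on one generator $(x,y) \to z$ with three distinct colours. Consider the free $NP \boxtimes NQ$-algebra on three points, of colours $(x,p)$, $(y,q)$ and $(z,v)$. By (\ref{eq:chain}), its component at $z$ is the $NQ$-algebra freely generated by the functor $D(p,-) \times D(q,-)$ and a point at $v$. Its value at $w$ is therefore the classifying space of the poset $\{r,s,t,u\}$, which is a circle. Being connected, this circle is a single summand of the formula (\ref{eq:free}) below, namely the non-empty space of operations
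\[ ((x,p),(y,q),(z,v)) \longrightarrow (z,w). \]
The operations of $P \otimes Q$ form sets, and so $\kappa$ is not an equivalence.
\end{non-example}

\appendix

\section{Free algebras over $\infty$-operads}\label{sec:appendix}

\subsection{Recollections}\label{ssec:recollections}
Write $\Op$ for the $\infty$-category of $\infty$-operads. Algebras in an $\infty$-category with finite products are taken with respect to its cartesian structure. We use the following results.
\begin{itemize}
\item[(R1)] The product $\boxtimes$ is a symmetric monoidal structure on $\Op$. It preserves colimits in each variable, and $\ca P_1 \boxtimes \dots \boxtimes \ca P_n$ receives the universal operad multifunctor from the $\ca P_i$. If $\ca D$ has finite products then so does $\Alg_{\ca Q}(\ca D)$, and $\Alg_{\ca P \boxtimes \ca Q}(\ca D) \simeq \Alg_{\ca P}(\Alg_{\ca Q}(\ca D))$. See \cite[\S2.2.5, \S3.2.4]{HA} and \cite{HM}.
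\item[(R2)] The $\infty$-category $\Alg_{\ca R}(\Sp)$ is presentable, and its limits and sifted colimits are formed on underlying spaces. Given a set $C$ mapping to the colours of $\ca R$, the forgetful functor to $\Sp^C$ has a left adjoint, with
\begin{equation}\label{eq:free}
\Free_{\ca R}(V)_c = \coprod_{k \geq 0} \Big( \coprod_{c_1,\dots,c_k \in C} \ca R(c_1,\dots,c_k;c) \times \prod_j V_{c_j} \Big)_{h\Sigma_k}
\end{equation}
naturally in $\ca R$. See \cite[\S3.1.3, \S3.2.2, \S3.2.3]{HA}.
\item[(R3)] The functor $- \boxtimes NE_0$ is a localisation of $\Op$ onto the unital $\infty$-operads \cite[2.3.1.9]{HA}.
\item[(R4)] Mapping out of the operads generated by trees identifies $\Op$ with the complete dendroidal Segal spaces, a reflective subcategory of the dendroidal spaces \cite[\S3.1]{HM}. A map of dendroidal Segal spaces is inverted by the reflection if and only if it is fully faithful and essentially surjective \cite[\S6]{CHH}. The dendroidal nerve, followed by the reflection, induces an equivalence from the localisation of simplicial operads at their weak equivalences to $\Op$ \cite{CM}.
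\end{itemize}
We denote by $N$ the functor from simplicial operads to $\Op$ described in (R4). For an operad $P$, the second assertion of (R4) shows that $NP$ is $P$ regarded as an $\infty$-operad in the usual way. For a simplicial operad $P$, the dendroidal nerve of $P$ is the colimit of those of the operads $P_k$. The reflection preserves colimits, and so $NP \simeq \colim_{k} NP_k$.

For operads $P_1,\dots,P_n$, the generating operations of $P_1 \otimes \dots \otimes P_n$ define an operad multifunctor from the $NP_i$ to $N(P_1 \otimes \dots \otimes P_n)$, whose functoriality is the interchange law. The map $\kappa$ classifies it, and is natural in the $P_i$. Restriction along $\kappa$ induces the usual equivalence between algebras in sets. Every colour of $NP_1 \boxtimes \dots \boxtimes NP_n$ is equivalent to one given by a tuple of colours, because the universal multifunctor factors through the full suboperad that these span.

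For simplicial operads, (R1) and the siftedness of $\Delta^{\textnormal{op}}$ give
\[ NP_1 \boxtimes \dots \boxtimes NP_n \simeq \colim_{k} \big( NP_{1,k} \boxtimes \dots \boxtimes NP_{n,k} \big), \]
and $\kappa$ is defined as the colimit of the comparison maps in each degree.

\subsection{Recovering an operad from its monad}
The next lemma plays the part that structure-semantics plays in \cite{BCW}. It is a variant of the reconstruction theorem of \cite{HM}. The remarks above show that it applies to $\kappa$ for any aspherical sequence.
\begin{lemma}\label{lem:recognition}
Let $R$ be an operad with colours $C$, and let $\phi:\ca R \to NR$ be a map of $\infty$-operads. Suppose given an essentially surjective lift of $C$ to the colours of $\ca R$. Assume that restriction along $\phi$ is an equivalence on algebras in sets, and that $\Free_{\ca R}(V)$ is discrete for every family of sets $V$. Then $\phi$ is an equivalence and $R$ is $\Sigma$-free.
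\end{lemma}
\begin{proof}
For a family of sets $V$ consider the composite
\[ \Free_{\ca R}(V) \longrightarrow \Free_{NR}(V) \longrightarrow \pi_0\Free_{NR}(V). \]
Its source and target are discrete, and by hypothesis both are free on $V$ among discrete $\ca R$-algebras. So it is an equivalence. By (\ref{eq:free}) both sides decompose according to the finite multiset of elements of $V$ involved, and the composite respects these decompositions.

Take $V$ to have $k$ elements, of colours $c_1,\dots,c_k$. On the summand in which each element occurs exactly once, the composite is the map
\[ \ca R(c_1,\dots,c_k;c) \longrightarrow R(c_1,\dots,c_k;c) \]
induced by $\phi$. Thus $\phi$ is fully faithful and essentially surjective, and so is an equivalence. Finally take each $V_c$ to be a point. The discreteness of (\ref{eq:free}) then says that $\Sigma_k$ acts freely on the $k$-ary operations of $R$.
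\end{proof}

\subsection{Algebras over a free operad}
We use Ad\'amek's construction of initial algebras \cite{Adamek}, in the $\infty$-categorical form of \cite[\S4]{GHK}. It says that if $G$ is an endofunctor of a cocomplete $\infty$-category which preserves filtered colimits, then the colimit $X$ of $\emptyset \to G\emptyset \to G^2\emptyset \to \cdots$, with the resulting equivalence $GX \simeq X$, is the initial $G$-algebra.
\begin{lemma}\label{lem:free-operad}
Let $A$ be a signature with colours $C$, and let $\ca D$ have finite products.
\begin{enumerate}
\item $\Alg_A(\ca D)$ is the $\infty$-category of families $X \in \ca D^C$ equipped with a map $X_a \to X_c$ for each generator $a$ with output $c$.
\item Suppose that $\ca D$ is cocomplete and that its finite products commute with filtered colimits. Then the free algebra $X$ on $V \in \ca D^C$ is the colimit of the sequence \textnormal{(\ref{eq:chain})}, and the map $V_c \sqcup \coprod_{a \to c} X_a \to X_c$ is an equivalence.
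\end{enumerate}
\end{lemma}
\begin{proof}
Form a pushout $\ca F$ in $\Op$ by attaching one corolla to the set $C$ for each generator. We first prove both statements for $\ca F$ in place of $NF(A)$.

For any $\infty$-category $J$, functors $J \to \Alg_{\ca F}(\ca D)$ correspond to maps of $\infty$-operads from $\ca F$ to the cartesian $\infty$-operad of $\Fun(J,\ca D)$. By (R4) a map out of a corolla is an operation. So these maps correspond to families of functors $X_c:J \to \ca D$ with a transformation $X_a \to X_c$ for each generator, which is (1). By (1), an algebra with a map from $V$ is an algebra for the endofunctor $Y \mapsto (V_c \sqcup \coprod_{a \to c} Y_a)_c$. This preserves filtered colimits, and so (2) follows from Ad\'amek's construction.

It remains to show that the evident map $\ca F \to NF(A)$ is an equivalence. The pushout diagram factors through the full suboperad of $\ca F$ spanned by $C$, and so $C$ is essentially surjective onto the colours of $\ca F$. By (1) the two sides have the same algebras in sets. By (2) for $\ca D = \Sp$, free $\ca F$-algebras on families of sets are discrete. Thus lemma(\ref{lem:recognition}) applies.
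\end{proof}

\begin{thebibliography}{99}

\bibitem{Adamek} J.~Ad\'amek, \emph{Free algebras and automata realizations in the language of categories}, Comment. Math. Univ. Carolinae 15 (1974).

\bibitem{BaM} M.~Barata and I.~Moerdijk, \emph{On the additivity of the little cubes operads}, arXiv preprint, 2022.

\bibitem{BS} S.~Barkan and J.~Steinebrunner, \emph{Segalification and the Boardman--Vogt tensor product}, arXiv preprint, 2023.

\bibitem{BCW} M.~Batanin, D.-C.~Cisinski and M.~Weber, \emph{The lifting theorem for multitensors}, arXiv preprint, 2011.

\bibitem{BM} C.~Berger and I.~Moerdijk, \emph{Axiomatic homotopy theory for operads}, Comment. Math. Helv. 78 (2003).

\bibitem{BV} J.~M.~Boardman and R.~M.~Vogt, \emph{Homotopy invariant algebraic structures on topological spaces}, Lecture Notes in Math. 347, Springer, 1973.

\bibitem{BD} M.~Bremner and V.~Dotsenko, \emph{Boardman--Vogt tensor products of absolutely free operads}, Proc. Roy. Soc. Edinburgh Sect. A 150 (2020).

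\bibitem{Brinkmeier} M.~Brinkmeier, \emph{On operads}, Ph.D. thesis, Universit\"at Osnabr\"uck, 2000.

\bibitem{BFV} M.~Brun, Z.~Fiedorowicz and R.~M.~Vogt, \emph{On the multiplicative structure of topological Hochschild homology}, Algebr. Geom. Topol. 7 (2007).

\bibitem{CHH} H.~Chu, R.~Haugseng and G.~Heuts, \emph{Two models for the homotopy theory of $\infty$-operads}, J. Topol. 11 (2018); arXiv:1606.03826.

\bibitem{CM} D.-C.~Cisinski and I.~Moerdijk, \emph{Dendroidal sets and simplicial operads}, J. Topol. 6 (2013).

\bibitem{Dunn} G.~Dunn, \emph{Tensor product of operads and iterated loop spaces}, J. Pure Appl. Algebra 50 (1988).

\bibitem{DK} W.~G.~Dwyer and D.~M.~Kan, \emph{Simplicial localizations of categories}, J. Pure Appl. Algebra 17 (1980).

\bibitem{FV} Z.~Fiedorowicz and R.~M.~Vogt, \emph{An additivity theorem for the interchange of $E_n$ structures}, Adv. Math. 273 (2015).

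\bibitem{GHK} D.~Gepner, R.~Haugseng and J.~Kock, \emph{$\infty$-operads as analytic monads}, Int. Math. Res. Not. (2022).

\bibitem{HHM} G.~Heuts, V.~Hinich and I.~Moerdijk, \emph{On the equivalence between Lurie's model and the dendroidal model for infinity-operads}, Adv. Math. 302 (2016).

\bibitem{HM} V.~Hinich and I.~Moerdijk, \emph{On the equivalence of Lurie's $\infty$-operads and dendroidal $\infty$-operads}, J. Topol. 17 (2024); arXiv:2206.14033.

\bibitem{HA} J.~Lurie, \emph{Higher algebra}, version of September 2017.

\bibitem{SY} T.~M.~Schlank and L.~Yanovski, \emph{The $\infty$-categorical Eckmann--Hilton argument}, Algebr. Geom. Topol. 19 (2019).

\end{thebibliography}

\end{document}
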